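# Recognizing Graph Search Trees: Only Lexicographic Depth First Search Is Easy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beisegel et al. showed that the last-in trees of LDFS can be recognized in polynomial time, while recognizing the first-in trees of LBFS, MCS and MNS is NP-complete on weakly chordal graphs. We prove that recognizing the last-in trees of LBFS, MCS and MNS is NP-complete on weakly chordal graphs as well. This is part of a dichotomy for all connected label searches that compare two labels by the order pattern of their symmetric difference. For each of these infinitely many searches, both tree recognition problems are NP-hard on weakly chordal graphs. The single exception is the last-in tree problem of LDFS.

## 1 Introduction

**Motivation.** A graph search visits the vertices of a connected graph one by one. Joining each vertex to its first visited neighbor gives the *first-in tree*, or $\mathcal F$-tree. Joining it to the last neighbor visited before it gives the *last-in tree*, or $\mathcal L$-tree. The tree recognition problem asks whether a given spanning tree can arise in this way.

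We study this problem for Maximal Neighborhood Search (MNS) and its refinements. The best known refinements are Lexicographic Breadth First Search (LBFS), Lexicographic Depth First Search (LDFS) and Maximum Cardinality Search (MCS); see [7]. For these four searches, the only known polynomial case on general graphs is the $\mathcal L$-tree problem of LDFS. We ask which other searches share this property.

**Related work.** The $\mathcal F$-trees of BFS and the $\mathcal L$-trees of DFS can be recognized in linear time [8, 9, 11]. Beisegel, Denkert, Köhler, Krnc, Pivač, Scheffler and Strehler [1] gave a polynomial algorithm for $\mathcal L$-trees of LDFS. They also proved that the $\mathcal F$-tree problem of LBFS, MCS and MNS is NP-complete on weakly chordal graphs, and asked whether $\mathcal L$-trees are easy for every search. Their journal paper [2] adds hardness for $\mathcal F$-trees of LDFS and polynomial algorithms on chordal graphs.

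The $\mathcal L$-tree problem has since been shown to be NP-complete for BFS [12], for Generic Search [3], and for LBFS on bipartite graphs [14]. The last result does not cover weakly chordal graphs, since the problem is polynomial on graphs that are both bipartite and weakly chordal [13]. To our knowledge, the $\mathcal L$-tree problems of MCS and MNS have remained open even on general graphs; compare the recent account of Krowiorz and Scheffler [10].

These two authors study *generalized search trees*, or $\mathcal G$-trees, in which any earlier neighbor may be the parent. They prove hardness on weakly chordal graphs for LDFS, MCS and MNS, and leave LBFS open on this class.

**Our contribution.** LBFS, LDFS, MCS and MNS compare two candidates in the same manner. They ignore the common visited neighbors and consider only the order in which the remaining visited neighbors alternate between the two candidates. We call a connected search of this kind a *pattern search* (Definition 3), and we classify all of them.

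**Theorem 1.** *Let $W$ be a pattern search.*

1. *If $W$ is not LDFS, then the $\mathcal L$-tree recognition problem of $W$ is NP-hard on weakly chordal graphs.*
2. *The $\mathcal F$-tree and $\mathcal G$-tree recognition problems of $W$ are NP-hard on weakly chordal graphs.*

If labels can be compared in polynomial time, a search ordering is a certificate, so these problems are NP-complete. Together with the algorithm in [1], Theorem 1 shows that LDFS is the only pattern search with a polynomial $\mathcal L$-tree problem, unless P = NP. New results are bold in the following table.

| Search | $\mathcal F$-tree, weakly chordal | $\mathcal L$-tree, all graphs | $\mathcal L$-tree, weakly chordal |
|---|---|---|---|
| LDFS | NPC [2] | P [1] | P [1] |
| LBFS | NPC [1] | NPC [14] | **NPC** |
| MCS | NPC [1] | **NPC** | **NPC** |
| MNS | NPC [1] | **NPC** | **NPC** |
| any other pattern search | **NP-hard** | **NP-hard** | **NP-hard** |

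Section 2 divides the pattern searches other than LDFS into two types. Sections 3 and 4 prove the first part of Theorem 1 for these types, and Section 5 proves the second part. Section 6 shows that the hardness of $\mathcal F$- and $\mathcal L$-trees does not extend to chordal graphs.

## 2 Preliminaries

### 2.1 General Notation

Graphs are finite, simple and undirected, and input graphs are connected. We write $N[v]$ for the closed neighborhood of $v$. A vertex is *universal* if it is adjacent to all other vertices, and *simplicial* if its neighbors form a clique. Two vertices with the same closed neighborhood are *twins*. A set is *complete* to another set if all edges between them are present.

A *hole* is an induced cycle on at least five vertices, and an *antihole* is an induced subgraph whose complement is such a cycle. We call both *obstructions*. A graph is *weakly chordal* if it has no obstruction, and *chordal* if all its induced cycles are triangles.

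**Lemma 2.** *Let $H$ be an obstruction in a graph $G$.*

- **(H1)** *No distinct $u,v\in V(H)$ satisfy $N[u]\subseteq N[v]$. In particular, $H$ contains no twins and no simplicial vertex of $G$.*
- **(H2)** *Every vertex of $H$ has two adjacent non-neighbors in $H$.*
- **(H3)** *Both $H$ and its complement are connected, and remain so after deleting a clique.*
- **(H4)** *$H$ has minimum degree at least two. If $H$ has a vertex of degree two, then it is a hole. If $H$ is bipartite, then it is a hole in which no vertex is complete to the opposite side.*

*Proof.* All statements except (H3) for an antihole can be read off a cycle and its complement. Suppose that deleting a clique disconnects an antihole. In the complementary cycle we have deleted an independent set, and the rest has a spanning complete bipartite subgraph. The rest is therefore a path on at most three vertices. But then two deleted vertices are consecutive on the cycle, a contradiction. ∎

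### 2.2 Graph Searches

We use the label search framework of Corneil et al. [6]; a related framework is given in [5]. The *label* of an unvisited vertex is the set of positions of its visited neighbors. A search is specified by a strict partial order on the finite sets of positive integers. A vertex $y$ *beats* a vertex $v$ if its label is larger in this order. In each step, the search may visit any unvisited vertex that no unvisited vertex beats.

For labels $A$ and $B$, list their symmetric difference in increasing order. Write $+$ for each element of $A$ and $-$ for each element of $B$. The resulting word is the *pattern* $\pi(A,B)$. Exponents in words denote repetition.

**Definition 3.** A label search is a *pattern search* if there is a set $W$ of words, containing the word $+$, such that $A$ is larger than $B$ exactly when $\pi(A,B)\in W$. We identify the search with $W$.

The condition $+\in W$ is necessary for a connected search. Without it, the search could begin with the two ends of a path on three vertices. The four standard searches are given as follows.

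- LBFS: the words beginning with $+$.
- LDFS: the words ending with $+$.
- MCS: the words with more letters $+$ than $-$.
- MNS: the nonempty words without $-$.

Further examples are MCS with ties broken by the rule of LBFS or LDFS, and any intersection of pattern searches. For every real $c\ge1$, the rule $|A\setminus B|>c\,|B\setminus A|$ also defines one.

**Lemma 4.** *Let $W$ be a pattern search.*

1. *Every label is larger than its proper subsets. Hence every $W$-ordering is an MNS ordering, and every ordering of a clique is a prefix of a $W$-ordering.*
2. *A word outside $W$ stays outside $W$ if we delete letters $+$ or insert letters $-$.*
3. *$W$ does not contain both a word and the word obtained by exchanging all its signs.*

*Proof.* The first statement follows from $+\in W$ by transitivity. The operations in the second statement shrink the first label or enlarge the second, so it follows from the first statement and transitivity. The third is the asymmetry of the order. ∎

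We call $W$ *LBFS-like* if there is a $K\ge1$ such that $+^K-^M\in W$ for all $M\ge0$. LBFS is LBFS-like, whereas MCS and MNS are not.

**Lemma 5.** *Suppose that $W$ is neither LBFS-like nor LDFS. Then there are positive integers $t$, $k$ and $\lambda(c)$, for $c\ge1$, such that none of the words*
$$-^k+^t,\qquad +^c-^{\lambda(c)},\qquad +-^t$$
*belongs to $W$.*

*Proof.* The numbers $\lambda(c)$ exist because $W$ is not LBFS-like.

Suppose that $+-\in W$, and put $t=k=\lambda(1)$. Each set $\{i+1,\dots,i+t\}$ is larger than $\{i+2,\dots,i+t+1\}$. Transitivity gives $+^t-^t\in W$, and hence $-^t+^t\notin W$.

Suppose that $+-\notin W$, and put $t=1$. If $W$ contained all words ending with $+$, it would be LDFS by Lemma 4(3). So some such word is missing, and Lemma 4(2) gives a $k\ge1$ with $-^k+\notin W$. ∎

When two unvisited vertices are compared, an *advantage* of one is a visited neighbor of it that is not adjacent to the other. By Lemmas 4(2) and 5, a vertex $y$ does not beat $v$ if $y$ has no advantage, or if one of the following holds.

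- **(R1)** $y$ has at most $t$ advantages, and $v$ has $k$ advantages that precede all of them.
- **(R2)** $y$ has at most $c$ advantages, and $v$ has $\lambda(c)$ advantages that follow all of them.
- **(R3)** $y$ has one advantage, and $v$ has $t$ advantages that follow it.

### 2.3 The Search Tree Recognition Problem

A spanning tree is a *$\mathcal G$-tree* of an ordering if every vertex except the first has exactly one earlier neighbor in the tree. Equivalently, if the tree is rooted at the first vertex, then every vertex comes after its proper ancestors. The $\mathcal F$-tree and the $\mathcal L$-tree are special $\mathcal G$-trees.

> **$\mathcal L$-Tree Recognition Problem of $W$**
>
> *Instance:* A connected graph $G$ and an unrooted spanning tree $T$.
>
> *Question:* Is $T$ the $\mathcal L$-tree of some $W$-ordering of $G$?

The problems for $\mathcal F$-trees and $\mathcal G$-trees are defined in the same way. In the *rooted* problems, the first vertex is prescribed. As in [10], we remove a prescribed root by means of a cut vertex.

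**Lemma 6.** *On weakly chordal graphs, the rooted $\mathcal L$-tree problem of $W$ with a universal root reduces to the unrooted problem. The same holds for $\mathcal G$-trees.*

*Proof.* Take two copies of the instance $(G,T,r)$ and identify their roots. The new graph is weakly chordal by (H3).

Given a solution of the rooted instance, run it on the first copy and then on the rest of the second. While the rest of the first copy is visited, the unvisited vertices of the second copy have label $\{1\}$. As $r$ is universal, they beat no vertex. Inside each copy the patterns are unchanged. Thus we obtain a solution of the new instance.

Conversely, take a solution of the new instance. Choose a copy in which no vertex other than $r$ is the start vertex. Since the search is connected, it enters this copy at $r$. The other vertices of the copy have all their neighbors inside it. Restricting the ordering to the copy therefore preserves their patterns and parents, and solves the rooted instance. ∎

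## 3 NP-Hardness for Last-In Trees of MCS, MNS and Related Searches

**Theorem 7.** *If $W$ is neither LBFS-like nor LDFS, then its $\mathcal L$-tree recognition problem is NP-hard on weakly chordal graphs.*

Fix $t$, $k$ and $\lambda$ as in Lemma 5, and define the constants
$$p=\lambda(k+t+1),\qquad s=\lambda(p+1),\qquad q=\lambda(k+2t+s).$$
Let $\mathcal I$ be an instance of 3-SAT with $m\ge1$ clauses. An *occurrence* is a literal together with a clause containing it. We construct a graph $G(\mathcal I)$ and a rooted spanning tree $T(\mathcal I)$.

**Gadgets.** There are two gadgets $A_o,B_o$ for each occurrence $o$, a gadget $C_j$ for each clause $j$, and a gadget $E_\ell$ for each of the two literals $\ell$ of each variable.

Every gadget $\alpha$ contains a clique split into three *blocks* $P_\alpha,S_\alpha,R_\alpha$ of sizes $p,t,s$. The only exception is that $|S_{A_o}|=1$.

Some gadgets also contain vertices called *guards*. The gadget $C_j$ has one guard $g_j$, and $E_\ell$ has a guard $g_o$ for each occurrence $o$ of $\ell$. For each guard $g$ of $\alpha$, the gadget contains a further block $Q_g$, which is a clique of size $q$. The guard $g$ is complete to $P_\alpha\cup Q_g$, and $Q_g$ is complete to $S_\alpha\cup R_\alpha$. There are no other edges inside a gadget.

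**Predecessors.** The only *predecessor* of $B_o$ is $A_o$. The predecessors of $C_j$ are $C_1,\dots,C_{j-1}$, and those of $E_\ell$ are $C_1,\dots,C_m$. The gadget $A_o$ has none. If $\beta$ is a predecessor of $\alpha$, then $S_\beta$ is complete to the whole gadget $\alpha$.

**Links.** We make the following pairs complete to each other:

- $S_{A_o}$ and $\{g_o\}$, for each occurrence $o$;
- $S_{B_o}$ and $S_{C_j}$, for each occurrence $o$ in clause $j$;
- $S_{E_\ell}$ and $S_{E_{\bar\ell}}$, for each pair of opposite literals.

Two vertices joined by one of these edges are *partners*.

**The initial clique.** Finally, we add a clique $Z$ consisting of

- a universal vertex $r$;
- for each gadget $\alpha$, a set of $k$ vertices adjacent to everything except $S_\alpha$, $R_\alpha$ and the guards of $\alpha$;
- for each clause $j$, a vertex $d_j$ adjacent to everything except $S_{C_j}\cup R_{C_j}$.

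**The tree.** The root is $r$. The tree contains a path through $Z$ starting at $r$, and a path through each block. To *attach* one set to another means to make its first vertex a child of the last vertex of the other. An arrow $X\to Y$ means that $Y$ is attached to $X$. Inside each gadget, and for each of its guards $g$, we use
$$P_\alpha\to S_\alpha\to R_\alpha,\qquad R_\alpha\to Q_g\to\{g\}.$$
Between the gadgets we use
$$Z\to P_{A_o},\quad S_{A_o}\to P_{B_o},\quad Z\to P_{C_1},\quad S_{C_{j-1}}\to P_{C_j},\quad S_{C_m}\to P_{E_\ell}.$$

The idea is that visiting $A_o$ early selects the occurrence $o$. The guard of $C_j$ forces a selection in clause $j$. The guards of $E_\ell$ and $E_{\bar\ell}$ prevent the selection of opposite literals.

**Lemma 8.** *If $\mathcal I$ is satisfiable, then $T(\mathcal I)$ is the $\mathcal L$-tree of a $W$-ordering starting in $r$.*

*Proof.* Fix a satisfying assignment and select exactly one occurrence of a true literal in each clause. Visit $Z$ along its path. Then visit the gadgets, one whole gadget at a time, in this order:

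1. $A_o$ directly followed by $B_o$, for each selected occurrence $o$;
2. $C_1,\dots,C_m$;
3. the gadgets $E_\ell$ of the false literals, and then those of the true literals;
4. $A_o$ directly followed by $B_o$, for each remaining occurrence $o$.

Inside a gadget $\alpha$, visit $P_\alpha,S_\alpha,R_\alpha$ and then, for each guard $g$ in turn, $Q_g$ followed by $g$. Each block is visited along its path.

Every vertex other than $r$ directly follows its parent, except possibly the first vertices of the blocks $P_\alpha$ and $Q_g$. The earlier neighbors of the first vertex of $P_\alpha$ are $Z$ and the blocks $S_\beta$ of the predecessors of $\alpha$. The last of these vertices is its parent. For the first vertex of $Q_g$, the last earlier neighbor is the last vertex of $R_\alpha$. Hence the $\mathcal L$-tree is $T(\mathcal I)$.

It remains to show that this is a $W$-ordering. The prefix $Z$ is valid by Lemma 4. Consider the step at which a vertex $v$ of a gadget $\alpha$ is chosen, and let $y$ be another unvisited vertex. We use two observations.

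*(a) The vertex $y$ has at most $t$ visited partners. If it has a partner, then it has at least $k$ non-neighbors in $Z$.* For $y\in S_{C_j}$, the first claim holds because only one occurrence of clause $j$ was selected. Everything else is immediate from the construction.

*(b) Every advantage of $y$ lies in $Z$, lies in $\alpha$, or is a partner of $y$.* Any other visited neighbor of $y$ lies in $S_\beta$ for a completed predecessor $\beta$ of the gadget of $y$. By the order of the gadgets, $\beta$ is also a predecessor of $\alpha$. So this neighbor is adjacent to $v$.

*Case 1: $v\in P_\alpha$.* The vertex $v$ is adjacent to all of $Z$ and to all visited vertices of $\alpha$. Thus all advantages of $y$ are partners. If there are any, (R1) applies by (a).

*Case 2: $v\in S_\alpha\cup R_\alpha$.* Again $v$ is adjacent to all visited vertices of $\alpha$. So $y$ has at most $k+1+t$ advantages, and all of them precede $P_\alpha$. If $y$ is not adjacent to $P_\alpha$, then (R2) applies by the choice of $p$. If $y\in S_\alpha\cup R_\alpha$, then $y$ has no advantage.

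Otherwise $y$ is a guard of $\alpha$. Its only possible advantage is $d_j$ if $y=g_j$, and the vertex of $S_{A_o}$ if $y=g_o$. Suppose that it has this advantage. Then $v$ has $t$ later advantages, so (R3) applies:

- If $v\in R_\alpha$, take $S_\alpha$.
- If $v\in S_{C_j}$, take $S_{B_o}$ for the selected occurrence $o$ of clause $j$.
- If $v\in S_{E_\ell}$ and $y=g_o$, then $o$ was selected and $\ell$ is true. Take $S_{E_{\bar\ell}}$, which has been visited after $A_o$.

*Case 3: $v\in Q_g$.* Suppose that $y$ is a guard of $\alpha$. Its advantages are $P_\alpha$ and at most one partner. They all precede $R_\alpha$, whose $s=\lambda(p+1)$ vertices are advantages of $v$. So (R2) applies. For any other $y$, all advantages are partners, because $v$ is complete to $Z\cup S_\alpha\cup R_\alpha$. If there are any, (R1) applies by (a).

*Case 4: $v$ is a guard $g$.* The advantages of $y$ consist of at most $k$ vertices of $Z$, at most $t$ partners, and vertices of $S_\alpha\cup R_\alpha$. There are at most $k+2t+s$ of them. The block $Q_g$ was visited last, and $y$ has no neighbor in it. So (R2) applies by the choice of $q$.

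In no case does $y$ beat $v$. ∎

**Lemma 9.** *If $T(\mathcal I)$ is the $\mathcal L$-tree of a $W$-ordering starting in $r$, then $\mathcal I$ is satisfiable.*

*Proof.* Consider the step at which the first vertex $u$ of a block $S_\alpha$ is visited, and let $g$ be a guard of $\alpha$. The guard is a descendant of $u$, so it is unvisited. Every neighbor of $u$ is a descendant of $u$, a partner of $u$, or a neighbor of $g$. Since the label of $u$ is not a proper subset of the label of $g$, we obtain:

> (∗) If $g$ has a visited neighbor that is not adjacent to $u$, then $u$ has a visited partner.

Call an occurrence $o$ *early* if $S_{A_o}$ is visited before the first vertex of $S_{C_m}$.

Apply (∗) to $C_j$. The vertex $d_j$ has been visited, as it is an ancestor of all gadgets. It is adjacent to $g_j$ but not to $u$. Hence a vertex of $S_{B_o}$ has been visited for some occurrence $o$ in clause $j$. Its ancestor in $S_{A_o}$ has been visited too. So every clause has an early occurrence.

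Suppose that both $\ell$ and $\bar\ell$ have early occurrences. Let $u$ be the first visited vertex of $S_{E_\ell}\cup S_{E_{\bar\ell}}$, say $u\in S_{E_\ell}$. Let $o$ be an early occurrence of $\ell$. As $u$ is a descendant of $S_{C_m}$, the vertex of $S_{A_o}$ precedes $u$. This vertex is adjacent to $g_o$ but not to $u$. By (∗), a vertex of $S_{E_{\bar\ell}}$ precedes $u$, a contradiction.

Thus the literals with early occurrences can all be set to true, which satisfies $\mathcal I$. ∎

**Lemma 10.** *The graph $G(\mathcal I)$ is weakly chordal.*

*Proof.* Suppose that $H$ is an obstruction. Each block consists of twins, and $N[x]\subseteq N[y]$ for $x\in R_\alpha$ and $y\in S_\alpha$. By (H1), $H$ contains at most one vertex of each block and at most one vertex of each set $S_\alpha\cup R_\alpha$. Consequently, the non-neighbors in $H$ of any vertex of $Z$ are independent. By (H2), $H$ avoids $Z$.

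The $P$- and $R$-vertices of $A_o$ and $B_o$ are simplicial in $G(\mathcal I)-Z$, so $H$ avoids them too. Let $o$ belong to clause $j$. In $H$, the vertex of $S_{A_o}$ can only be adjacent to $g_o$ and one vertex of $S_{B_o}$. A vertex of $S_{B_o}$ can only be adjacent to the vertex of $S_{A_o}$ and one vertex of $S_{C_j}$. If $H$ meets $A_o$ or $B_o$, then by (H4) it is a hole containing all four of these vertices. They form a 4-cycle, since $g_o$ is complete to $S_{C_j}$. This is impossible, so $H$ meets only gadgets $C_j$ and $E_\ell$.

Suppose that $H$ meets at least two gadgets. If it meets some $C_j$, take $j$ minimal. All edges of $H$ leaving $C_j$ start in its unique vertex $u\in S_{C_j}$. If $u$ is the only vertex of $H$ in $C_j$, then $u$ is universal in $H$, contradicting (H2). Otherwise $u$ is a cut vertex, contradicting (H3). If $H$ meets no $C_j$, then it has an edge between some $S_{E_\ell}$ and $S_{E_{\bar\ell}}$. This edge is a bridge, again contradicting (H3).

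So $H$ lies in one gadget $\alpha$. It is then bipartite: one side lies in $S_\alpha\cup R_\alpha$ and the guards, the other in $P_\alpha$ and the blocks $Q_g$. A vertex of $P_\alpha\cup S_\alpha\cup R_\alpha$ would be complete to the opposite side, which (H4) excludes. The remaining vertices have degree at most one in $H$, a contradiction. ∎

The construction takes polynomial time and $r$ is universal. Lemmas 8, 9, 10 and 6 prove Theorem 7.

## 4 NP-Hardness for Last-In Trees of LBFS-Like Searches

**Theorem 11.** *If $W$ is LBFS-like, then its $\mathcal L$-tree recognition problem is NP-hard on weakly chordal graphs.*

We begin with LBFS itself. Order constraints are passed between consecutive layers, as in Scheffler's work on bipartite graphs [13, 14]. To obtain a weakly chordal graph, we make non-consecutive layers complete to each other and enforce the layering by an initial clique.

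Let $\mathcal I$ be an instance of 3-SAT. Let $U$ contain the two literals of each variable and three elements $e_{j,0},e_{j,1},e_{j,2}$ for each clause $j$. If clause $j$ is $\ell_0\vee\ell_1\vee\ell_2$, we impose the three constraints
$$\ell_i<\bar\ell_i\quad\text{or}\quad e_{j,i}<e_{j,i+1}\qquad(i\in\mathbb Z_3).$$
Read $\ell<\bar\ell$ as "$\ell$ is true". Any two of the three inequalities on the right can hold together, but not all three. Hence $\mathcal I$ is satisfiable if and only if some linear order of $U$ fulfills all constraints.

The graph $G$ has five independent *layers* $L_1,\dots,L_5$, with $U\subseteq L_1$. For each constraint "$\alpha<\beta$ or $\alpha'<\beta'$" we add ten new vertices.

| Layer | New vertices, with their neighbors in the preceding layer |
|---|---|
| $L_2$ | $a:\{\alpha\}$, $\;b:\{\beta\}$, $\;a':\{\alpha'\}$, $\;b':\{\beta'\}$ |
| $L_3$ | $x:\{a,b'\}$, $\;x':\{a',b\}$, $\;y:\{b,b'\}$ |
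| $L_4$ | $f:\{x,x'\}$, $\;h:\{y\}$ |
| $L_5$ | $w:\{f,h\}$ |

For $i=1,2,3$, the layer $L_i$ contains one more vertex $t_i$, which is complete to $L_{i+1}$. Layers $L_i$ and $L_j$ with $|i-j|\ge2$ are complete to each other. Finally, we add a universal vertex $r$ and vertices $z_2,\dots,z_5$, where $z_i$ is adjacent to everything except $L_i$.

The tree $T$ is rooted at $r$. It consists of the path $r,z_5,z_4,z_3,z_2$, all edges from $z_2$ to $L_1$, all edges from $t_i$ to $L_{i+1}$, and the edge $hw$ of each constraint.

**Lemma 12.** *The tree $T$ is the $\mathcal L$-tree of an LBFS ordering starting in $r$ if and only if $\mathcal I$ is satisfiable.*

*Proof.* Consider any LBFS ordering beginning with $r,z_5,z_4,z_3,z_2$. For $u\in L_i$ and $v\in L_j$ with $i<j$, the first vertex adjacent to exactly one of them is $z_j$, and it is adjacent to $u$. So the layers are visited in increasing order.

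The order inside $L_1$ is arbitrary. Two vertices of $L_{i+1}$ have the same neighbors before $L_i$. If their neighborhoods in $L_i$ differ, then their order is decided by the first vertex of $L_i$ adjacent to exactly one of them. For each constraint this gives
$$x<y\iff a<b\iff\alpha<\beta,\qquad x'<y\iff a'<b'\iff\alpha'<\beta'.$$
Moreover, $f<h$ holds exactly when $x<y$ or $x'<y$. Therefore $h$ is the last earlier neighbor of $w$ if and only if the order of $U$ fulfills the constraint.

An ordering that starts in $r$ and has $\mathcal L$-tree $T$ must begin with $r,z_5,z_4,z_3,z_2$. So it fulfills all constraints, and $\mathcal I$ is satisfiable.

Conversely, visit $U$ in an order fulfilling all constraints, and then visit $t_1$. For $i=2,3$, the only neighbor of $t_i$ in $L_{i-1}$ is $t_{i-1}$, while every other vertex of $L_i$ has an additional one. Hence each $t_i$ is last in its layer, and the $\mathcal L$-tree is $T$. ∎

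**Lemma 13.** *The graph $G$ is weakly chordal.*

*Proof.* Suppose that $H$ is an obstruction. By (H2), it avoids $r$ and all $z_i$. In the complement of $G$, each layer is a clique, and edges between layers join only consecutive ones. If $H$ met $L_i$ and $L_j$ with $j\ge i+2$, then deleting $L_{i+1}$ would leave $\overline H$ disconnected. This contradicts (H3).

So $H$ lies in some $L_i\cup L_{i+1}$ and is bipartite. By (H4), it is a hole, and it avoids $t_i$ if $i\le3$. But without $t_i$ these two layers induce a forest. For $i=2$ its nontrivial components are the paths $a,x,b',y,b,x',a'$, and otherwise they are stars. ∎

We transfer the result to all LBFS-like searches by replacing vertices with cliques. A blow-up is used in a similar spirit in [4] to pass from DFS to LDFS.

*Proof of Theorem 11.* Let $+^K-^M\in W$ for all $M$. By Lemma 4(2), every word beginning with $+^K$ is in $W$. Hence no word beginning with $-^K$ is in $W$.

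Replace each vertex $v$ of $G$ by a block of $K$ twins $v^1,\dots,v^K$. The new graph $G'$ is weakly chordal by Lemma 13 and (H1), and $r^1$ is universal. Let $T'$ consist of the paths $v^1,\dots,v^K$ and the edges $u^Kv^1$, where $u$ is the parent of $v$ in $T$.

The *expansion* of an ordering $\tau$ of $G$ replaces each $v$ by $v^1,\dots,v^K$. At the start of a block, the patterns in the expansion are those in $\tau$ with each letter repeated $K$ times. On such patterns $W$ agrees with LBFS. While a block is visited, no competitor gains an advantage over its remaining vertices. Thus the expansion is a $W$-ordering if and only if $\tau$ is an LBFS ordering. If $\tau$ starts in $r$, then the expansion has $\mathcal L$-tree $T'$ if and only if $\tau$ has $\mathcal L$-tree $T$.

We claim that every $W$-ordering that starts in $r^1$ and has $\mathcal L$-tree $T'$ is an expansion. Otherwise, consider the first time that $v^1,\dots,v^i$ with $1\le i<K$ is followed by a vertex $y$ of another block. If $y$ is adjacent to $v^{i+1}$, then $v^i$ is not the last earlier neighbor of $v^{i+1}$, a contradiction. So $y$ has no neighbor in this block.

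Since $y$ did not beat $v^1$, the pattern of $v^1$ against $y$ was empty or began with $+^K$. The current pattern of $v^{i+1}$ against $y$ is this word followed by $+^i$, and so it belongs to $W$. Hence $v^{i+1}$ beats $y$, which proves the claim.

The theorem now follows from Lemmas 12 and 6. ∎

Theorems 7 and 11 together prove Theorem 1(1).

## 5 NP-Hardness for First-In Trees and Generalized Search Trees

We now prove Theorem 1(2). We adapt the reduction for MNS in [1, Section 5], in which the search chooses an assignment as a clique. The new point is that the one vertex of this clique missed by the target vertex may come before or after the literals. This lets one instance serve all pattern searches.

Let $\mathcal I$ be an instance of 3-SAT. Let $X$ contain a vertex for each literal, with all pairs adjacent except opposite literals. Let $C$ be an independent set with one vertex for each clause. A clause vertex is adjacent to all of $X$ except the literals of its clause.

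Add vertices $r,q,b,g$. All four are complete to $X$, and $r,q,g$ are complete to $C$. Add the edges $rq$, $rb$, $rg$ and $bg$. We complete this graph in two ways.

- The graph $G_{\mathcal F}$ has two more vertices: $a$, adjacent to $q,b,g$, and $e$, adjacent to $b,g$. The tree $T_{\mathcal F}$ consists of all edges at $r$ and the edges $qa$ and $be$.
- In $G_{\mathcal G}$, we add the edge $qg$ and make $b$ complete to $C$. The tree $T_{\mathcal G}$ consists of the path $r,q,g,b$, all edges from $r$ to $X$, and all edges from $b$ to $C$. Its root $r$ is universal.

**Lemma 14.** *For every pattern search $W$, the following are equivalent.*

1. *$\mathcal I$ is satisfiable.*
2. *$T_{\mathcal F}$ is the $\mathcal F$-tree of a $W$-ordering of $G_{\mathcal F}$.*
3. *$T_{\mathcal G}$ is a $\mathcal G$-tree of a $W$-ordering of $G_{\mathcal G}$ starting in $r$.*

*Proof.* Fix a satisfying assignment. Start in $r$ and visit the clique formed by $q$ and the true literals. If $+-\notin W$, put $q$ before the literals. Otherwise $-+\notin W$, and we put $q$ after them. In $G_{\mathcal G}$, visit the universal vertex $g$ next.

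Now $q$ is the only possible advantage over $b$. Every unvisited neighbor of $q$ is non-adjacent to some true literal. Its pattern against $b$ therefore arises from the chosen word outside $W$ by inserting letters $-$. So $b$ can be visited next, and any continuation yields the required tree.

For the converse, we first show that in both cases the ordering starts in $r$, visits $q$ before $b$, and visits $b$ before all of $C$. For $T_{\mathcal G}$, this follows from the ancestor relation.

For $T_{\mathcal F}$, all edges at the start vertex are tree edges, which holds only for $r$. The tree edges $qa$ and $be$ force $q$ before $b$, and $b$ before $g$. Since $N[b]\subseteq N[g]$, a clause vertex visited before $b$ would make the label of $b$ a proper subset of the label of $g$. So no clause vertex precedes $b$.

Let $S$ be the longest prefix of the ordering that is a clique. It does not contain $b$, because $q$ precedes $b$ and is not adjacent to it. Hence $S\subseteq X\cup\{r,q,g\}$. If some clause had no literal in $S$, then its vertex would be complete to $S$. The next visited vertex would then also be complete to $S$, contradicting the choice of $S$. So the literals in $S$ are consistent and satisfy $\mathcal I$. ∎

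**Lemma 15.** *Both $G_{\mathcal F}$ and $G_{\mathcal G}$ are weakly chordal.*

*Proof.* Suppose that $H$ is an obstruction. In $G_{\mathcal G}$, it avoids $r,q,b,g$ by (H2). In $G_{\mathcal F}$, we exclude in turn $g$ by (H2), $e$ by (H4), $r$ and $q$ by (H2), and $a$ by (H4). In both cases $V(H)\setminus X$ is independent.

If $H$ is a hole, its vertices in $X$ cover all its edges, so there are at least three of them. Each has at most one non-neighbor among them. Hence they are exactly three consecutive vertices of $H$, and these do not cover all edges.

If $H$ is an antihole, the vertices outside $X$ form a clique in the cycle $\overline H$. So three consecutive vertices of $\overline H$ lie in $X$. This is impossible, because the non-edges in $X$ form a matching. ∎

Lemmas 14 and 15, together with Lemma 6 for $\mathcal G$-trees, complete the proof of Theorem 1.

## 6 Polynomial Algorithms for Chordal Graphs

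It is known that the standard refinements of MNS behave alike on chordal graphs [2, 5], and [10] proves a general result of this kind for $\mathcal G$-trees. For completeness, we give the short argument for pattern searches.

**Proposition 16.** *On a chordal graph, all pattern searches have the same $\mathcal F$-trees and the same $\mathcal L$-trees. Both recognition problems are solvable in polynomial time on chordal graphs.*

*Proof.* Every $W$-ordering is an MNS ordering. Conversely, let $\sigma$ be an MNS ordering of a chordal graph. Then the earlier neighbors of each vertex form a clique [7]. Run $W$, always choosing the unbeaten vertex that comes first in $\sigma$.

Suppose that $v$ is the first chosen vertex having an unvisited neighbor $u$ that precedes it in $\sigma$. By the choice of $v$, all its visited neighbors precede it in $\sigma$. They are therefore adjacent to $u$. So $u$ is unbeaten as well and would have been preferred, a contradiction.

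Hence the two orderings agree on every edge. Since earlier neighborhoods are cliques, they have the same $\mathcal F$-tree and the same $\mathcal L$-tree. The polynomial algorithms for $\mathcal L$-trees of LDFS [1] and for $\mathcal F$-trees of LBFS on chordal graphs [2] now apply. ∎

## 7 Conclusion

We have determined the complexity of recognizing first-in and last-in trees for every pattern search, on general, weakly chordal and chordal graphs. In particular, this settles the $\mathcal L$-tree problems of MCS and MNS. It also settles the $\mathcal L$-tree and $\mathcal G$-tree problems of LBFS on weakly chordal graphs.

The trees in Section 4 have bounded height, whereas those in Section 3 contain a long path through a large clique. We do not know the smallest height, if any, at which the $\mathcal L$-tree problems of MCS and MNS become hard, nor their complexity on chordal bipartite graphs. One may also ask for a dichotomy for searches whose comparisons depend on common neighbors, as those of BFS and DFS do.
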